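\documentclass[preprint,aps,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\renewcommand\thesection{\arabic{section}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\lie}{\pounds}
\newcommand{\mc}{\mathcal}
\newcommand{\df}[1]{\boldsymbol{#1}}
\newcommand{\eps}{\boldsymbol{\varepsilon}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\PS}{\overline{\mathscr F}}
\newcommand{\Nt}{\widetilde N}
\newcommand{\Area}{\operatorname{Area}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{Conservation laws at causal diamonds with caustics in general relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express the presymplectic structure of vacuum general relativity on the null boundary of a causal diamond with arbitrary caustics. The diamond is any compact domain of dependence with a smooth edge, of any size and topology, in three or more dimensions and with any cosmological constant. No genericity is assumed. We show that the Wald-Zoupas presymplectic potential stays bounded at every caustic. When two explicit terms are added at the endpoints of the null generators, it reproduces the presymplectic form of a Cauchy slice for all perturbations. The future and past potentials differ by the variation of the edge area plus a volume term. It follows that the fluxes of all diffeomorphisms of the edge and all boost supertranslations are conserved between past and future, and are Hamiltonian generators. This extends the conservation laws of Chandrasekaran and Prabhu, which require both null boundaries to be smooth light cones. The endpoint terms cannot be dropped. In four dimensions, the Wald-Zoupas boost flux through a converging null boundary with connected edge equals the central charge only if that boundary is a light cone, and it fails to be conserved under arbitrarily small deformations of a round diamond in Minkowski spacetime.
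\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

A finite region of space defines a subsystem of general relativity, whose history is its domain of dependence, or causal diamond. Everything that enters or leaves the diamond crosses its null boundary. One would therefore like to describe the phase space, the charges and the conservation laws of the subsystem on this boundary, as one does at null infinity for an isolated system.

Chandrasekaran and Prabhu \cite{CP} did this for small four-dimensional double cones, using the Wald-Zoupas (WZ) prescription \cite{WZ} as adapted to null surfaces in \cite{CFP}. Their symmetries are the diffeomorphisms of the bifurcation edge \(B\) and the angle-dependent boosts about it. They showed that the corresponding fluxes through the future and past boundaries \(N^\pm\) are equal and are Hamiltonian generators, and that the constant boosts have a central charge proportional to the area of \(B\). The argument depends on each \(N^\pm\) being a smooth light cone, at whose vertex the charges vanish. This is a strong restriction: in Minkowski spacetime it forces \(B\) to be a round sphere. If the sphere is deformed slightly, the vertices break up into creases, where different generators meet, and caustics, where the expansion diverges.

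The phase space of null surfaces has since been developed much further \cite{ORS,CF,CFL}, and the balance laws at double cones have been extended to other dimensions and to matter \cite{CDM}. To our knowledge these treatments all require a smooth null surface, with at most a conical vertex. Reisenberger \cite{Reis} truncates the generators before caustics form and unfolds their crossings, and the recent quantization \cite{Chandra} uses capped cones. The boundary term in the action at a smooth joint of two null surfaces is known \cite{LMPS}, and the tips of Wheeler-DeWitt patches have been examined in \cite{BGHMRS}. The geometry of creases and caustics on horizons was analyzed by Gadioux and Reall \cite{GR}. What has been missing is a formula for the presymplectic structure and the fluxes on the whole of a singular null boundary.

In this paper we give such a formula for every compact domain of dependence with a smooth edge. The main result, Eq.~\eqref{eq:main}, writes the presymplectic potential of a Cauchy slice as the WZ potential of \(N^\pm\), plus two endpoint terms, plus an exact variation. It holds for every solution and every perturbation, including perturbations which change the type of the singularities. Two observations let us avoid any classification of caustics. First, in a parallel frame the WZ potential is a polynomial in the Jacobi fields and their derivatives, so its apparent divergences cancel. Second, the endpoints of the generators form a Lipschitz cycle which is zero as a current, and this forces them to pair up along smooth creases wherever they carry any area.

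Evaluating the formula on symmetries gives the conservation laws and Hamiltonian generators of \cite{CP} for all such diamonds. The charges on \(B\), and their Hamiltonian property on a spacelike slice, are known \cite{IW,DF,CP}. What is new is their representation on the singular null boundaries. We also show that the conservation laws are false in general without the endpoint terms, and that among converging null boundaries in four dimensions these terms vanish only for light cones.

Section~\ref{sec:review} sets up the phase space and recalls the symmetries and charges. In Sec.~\ref{sec:null} we derive the presymplectic potential of a null boundary with caustics, and in Sec.~\ref{sec:cons} we obtain the conservation laws. Section~\ref{sec:central} treats the central charge and the necessity of the endpoint terms, and Sec.~\ref{sec:disc} discusses applications and limitations. The geometric facts we need about the endpoints are proved in Appendices~\ref{app:lip} and \ref{app:pair}.

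\subsection*{Notation and conventions}

The spacetime \(M\) is oriented and time-oriented, has signature \((-,+,\ldots,+)\), and has dimension \(d+2\) with \(d\geq1\). Indices \(a,b,\ldots\) refer to \(M\), and \(A,B,\ldots\) to coordinates \(x^A\) on the edge. Spacetime forms are written in boldface. The volume form is \(\eps\), and \(\eps_a=\eps(\partial_a,\cdot)\), \(\eps_{ab}=\eps(\partial_a,\partial_b,\cdot)\). Achronal hypersurfaces are oriented by \(i_T\eps\), with \(T^a\) future-directed and timelike. We omit the coordinate measures \(d^dx\) and \(dv\,d^dx\) from integrals of densities.

\section{Symmetries and charges at the bifurcation edge}
\label{sec:review}

We first collect the standard material on which the rest of the paper builds. The Lagrangian, presymplectic potential and Noether charge of general relativity are
\be
\df L=\frac{R-2\Lambda}{16\pi}\,\eps ,\qquad
\df\theta=\frac{1}{16\pi}\,g^{ab}g^{cd}(\nabla_c\delta g_{bd}-\nabla_b\delta g_{cd})\,\eps_a ,\qquad
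\df Q_\xi=-\frac{1}{16\pi}\nabla^a\xi^b\,\eps_{ab},
\ee
and the presymplectic current is \(\df\omega(\delta_1g,\delta_2g)=\delta_1\df\theta(\delta_2g)-\delta_2\df\theta(\delta_1g)\). On solutions of \(G_{ab}+\Lambda g_{ab}=0\) we have \(\df L=\Lambda\eps/(4\pi d)\), and \cite{IW}
\be\label{eq:IW}
\delta\df L=d\df\theta ,\qquad
\df\theta(\lie_\xi g)-i_\xi\df L=d\df Q_\xi ,\qquad
\df\omega(\delta g,\lie_\xi g)=d\big[\delta\df Q_\xi-i_\xi\df\theta(\delta g)\big].
\ee

Let \((M,g)\) be a smooth globally hyperbolic solution with a smooth spacelike Cauchy surface \(\mc S\). Let \(\Sigma\subset\mc S\) be a compact connected region with smooth nonempty boundary \(B\). The \emph{causal diamond} \(\mc D=\mc D^+\cup\mc D^-\) is the closed domain of dependence of \(\Sigma\), which we assume to be compact. Only a neighborhood of \(\mc D\) will matter. Its null boundaries \(N^\pm\) are the future and past Cauchy horizons of \(\Sigma\). On \(B\) we choose future-directed null normals \(\ell^a\), tangent to \(N^+\), and \(n^a\), tangent to \(N^-\), with \(\ell\cdot n=-1\). We orient \(B\) by \(\eps(n,\ell,\cdot)\), which is opposite to its orientation as \(\partial\Sigma\).

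We now fix \(M\), \(\mc S\), \(\Sigma\) and the vector fields \(\ell^a,n^a\) along \(B\), and let the phase space \(\PS\) consist of all solutions with the above properties. Fixing \(B\) and its normals loses nothing, since a smooth family of edges with normal frames can be brought to this form by diffeomorphisms, locally in the parameter. Nothing is required of \(N^\pm\), which move with the metric. A \emph{perturbation} is the derivative \(\delta=\partial_\lambda\) along any smooth family \(g_\lambda\) in \(\PS\).

A \emph{symmetry} is represented by a compactly supported vector field \(\xi^a\) which on \(B\) satisfies
\be\label{eq:symm}
\xi=X^A\partial_A ,\qquad \lie_\xi\ell^a=\beta\ell^a ,\qquad \lie_\xi n^a=-\beta n^a ,
\ee
where \(X^A\) is any smooth vector field and \(\beta\) any smooth function on \(B\). The pairs \((\beta,X^A)\) form the algebra \(\mathfrak g_{\rm CD}={\rm diff}(B)\ltimes C^\infty(B)\), which for \(B=\mathbb S^2\) is the algebra of \cite{CP}. With the rotation \(1\)-form \(\omega_A=-n\cdot\nabla_A\ell\), Eq.~\eqref{eq:symm} gives \(n\cdot\nabla_\ell\xi=-\ell\cdot\nabla_n\xi=\beta-\omega_AX^A\). The charge is therefore
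\be\label{eq:charge}
\mc Q_\xi[B]=\int_{\partial\Sigma}\df Q_\xi=\frac1{8\pi}\int_B\mu_0\,(\beta-\omega_AX^A),
\ee
where \(\mu_0\) is the area density of \(B\). This agrees with the WZ charge in \cite{CP}.

\section{Null boundaries with caustics}
\label{sec:null}

We work on \(N^+\) throughout this section. The statements for \(N^-\) follow by reversing the time orientation and using \(-n^a\) in place of \(\ell^a\).

\subsection{Generators, endpoints and the boundary presymplectic potential}

Let \(E(x,v)=\exp_x(v\ell)\) for \(x\in B\), write \(\ell=\partial_vE\), and denote \(\partial_v\) by a dot. We use the following standard facts from causal theory \cite{HE,GR}. The set \(N^+\) is an achronal Lipschitz hypersurface with boundary \(B\). There is a function \(0<V(x)<\infty\) such that \(N^+\) is the image under \(E\) of
\be
\Nt=\{(x,v):\ 0\leq v\leq V(x)\},
\ee
while \(E(x,v)\) lies in the chronological future \(I^+(B)\) for \(v>V(x)\). For \(v<V(x)\), the point \(E(x,v)\) is not a focal point of \(B\) and lies on no other generator. We call \(y(x)=E(x,V(x))\) the \emph{endpoint} of the generator, and a subscript \(*\) denotes evaluation at \(v=V(x)\).

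Choose locally an oriented orthonormal frame \(e_i\) on \(B\), and parallel transport \((n,\ell,e_i)\) along the generators. Since \(\ell\cdot\partial_AE=0\), we can write
\be\label{eq:jacobi}
\partial_AE=J^i{}_A\,e_i+b_A\,\ell ,\qquad \nabla_A\ell=\dot J^i{}_A\,e_i+\dot b_A\,\ell .
\ee
The Jacobi matrix \(J\) is smooth in \((x,v,\lambda)\), also at and beyond focal points. The induced metric, second fundamental form, area density and expansion are
\be
q=J^TJ ,\qquad K=\tfrac12\dot q=J^T\dot J ,\qquad \mu=\det J ,\qquad \theta=\dot\mu/\mu ,
\ee
and the focal points are the zeros of \(\mu\). On the smooth part of \(N^+\) the WZ potential of \cite{CFP,CP} is \(P^{AB}\delta q_{AB}/16\pi\), where
\be
P^{AB}=\mu\,(K^{AB}-\theta q^{AB}).
\ee
Variations of fields on \(\Nt\) are always taken at fixed \((x,v)\).

Let \(B_c\subset B\) be the set of \(x\) whose endpoint lies on exactly two generators and is focal along neither. For \(x\in B_c\) let \(\varphi(x)\) label the other generator, and let \(\ell'\) be its tangent at \(y(x)\). Then \(\varphi\) is an involution of \(B_c\), and we define
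\be
a=\ln(-\ell\cdot\ell') ,\qquad \hat n=e^{-a}\ell' ,\qquad \hat\omega_A=-\hat n\cdot\nabla_A\ell .
\ee
The set \(C^+=y(B_c)\) consists of the normal crease points of \cite{GR}, and we call it the \emph{crease}. Its null normals are \(\ell\) and \(\hat n\), its boost angle is \(a\), and its rotation \(1\)-form is \(\hat\omega_A\). In the appendices we prove that, for every smooth family in \(\PS\):
\begin{enumerate}[label=(P\arabic*),noitemsep]
\item \(V\) is continuous in \((x,\lambda)\) and Lipschitz in \(x\).
\item The height of \(N^+\), as a graph over \(\Sigma\), is locally Lipschitz in \(\lambda\), uniformly on \(\Sigma\).
\item The condition \(x\in B_c\) is open in \((x,\lambda)\), and \(V\), \(\varphi\) and \(a\) are smooth where it holds.
\item The differential \(dy\) has rank less than \(d\) at almost every \(x\notin B_c\).
\end{enumerate}
Since \(\partial_Ay=J^i{}_Ae_i\) modulo \(\ell\), the density \(\mu_*\) is the pullback by \(y\) of the area element of the crease. In particular it is invariant under \(\varphi\). By (P4) it vanishes almost everywhere outside \(B_c\), so
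\be\label{eq:areaC}
\int_B\mu_*=\int_{B_c}\mu_*=2\Area(C^+).
\ee

We define the presymplectic potential of the complete null boundary by
\be\label{eq:Theta}
\Theta^+(\delta g)=\frac1{16\pi}\int_{\Nt}P^{AB}\delta q_{AB}
+\frac1{8\pi}\int_B(\delta\mu)_*
-\frac1{16\pi}\int_{B_c}\mu_*\Big[\delta a-(\hat\omega_A\circ\varphi)\,\delta\varphi^A\Big],
\ee
where \(\delta a\) and \(\delta\varphi\) are taken at fixed \(x\). The term \(\mu_*\delta a\) has the form familiar from smooth joints \cite{LMPS}, and the term in \(\delta\varphi\) records the change in which generators meet. The variation \(\delta V\), which need not exist, does not appear. We define \(\Theta^-\) to be \emph{minus} the same expression built from the past-directed generators of \(N^-\), so that \(\Theta^+\) is outgoing and \(\Theta^-\) is incoming. Our main result is the following.

\medskip
\noindent{\it For every metric in \(\PS\) and every perturbation, the integrals in Eq.~\eqref{eq:Theta} converge absolutely, and
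\be\label{eq:main}
\int_\Sigma\df\theta(\delta g)=\Theta^\pm(\delta g)\mp\delta S^\pm ,\qquad
S^\pm=\frac{\Area(B)}{8\pi}+\int_{\mc D^\pm}\df L ,
\ee
where \(S^\pm\) is continuously differentiable on every smooth finite-dimensional family.}
\medskip

\noindent The derivation occupies the next two subsections.

\subsection{Behavior of the presymplectic potential near caustics}

Although \(q^{AB}\) and \(\theta\) diverge at a focal point, the WZ potential does not. Where \(J\) is invertible let \(W=\dot JJ^{-1}\), which is symmetric, and let \(Z=\delta J\,J^{-1}\). Then \(\theta={\rm tr}\,W\), \(K^{AB}\delta q_{AB}=2\,{\rm tr}(WZ)\) and \(q^{AB}\delta q_{AB}=2\,{\rm tr}\,Z\). Hence
\be\label{eq:poly}
P^{AB}\delta q_{AB}=2\det J\,\big[{\rm tr}(WZ)-{\rm tr}\,W\,{\rm tr}\,Z\big]=-2\,{\det}''(J)[\dot J,\delta J],
\ee
where primes denote derivatives of the determinant as a function of a matrix. The last expression is a polynomial, so it extends smoothly through caustics of every type.

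We next relate it to \(\df\theta\) by an identity in which every term is smooth. We use the frame form of the Lagrangian, in which frame rotations produce exact terms, as in the Noether charges of \cite{JM,Prabhu}. Let \(\zeta=\delta E\) be the displacement of the generators. For a vector field \(Y\) along \(E\) that is orthogonal to \(\ell\), define the \(d\)-form
\be
\chi[Y]=E^*\big(\eps(n,Y,\cdot)\big).
\ee

On \(M\times\mathbb R_\lambda\), extend the Levi-Civita connection of \(g_\lambda\) to a metric connection \(\DD\) on \(TM\) by letting it act as \(\partial_\lambda+\frac12g^{-1}\delta g\) in the \(\lambda\)-direction. Its curvature \(\df F\) is the Riemann \(2\)-form \(\df R\) along \(M\). The mixed components are
\be
\df F^a{}_b(\partial_\lambda,\partial_c)=\delta\Gamma^a{}_{cb}-\tfrac12g^{ad}\nabla_c\delta g_{db}
=\tfrac12g^{ad}(\nabla_b\delta g_{dc}-\nabla_d\delta g_{bc}).
\ee
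Using \(dx^c\wedge\eps_{ab}=\delta^c_b\,\eps_a-\delta^c_a\,\eps_b\), we find
\be\label{eq:total}
\df F^{ab}\wedge\eps_{ab}-2\Lambda\eps=16\pi\,(\df L+d\lambda\wedge\df\theta) ,\qquad
\df R^{ab}\wedge i_\zeta\eps_{ab}=-2G^a{}_b\,\zeta^b\eps_a .
\ee

Pull back the first identity by \((x,v,\lambda)\mapsto(E_\lambda(x,v),\lambda)\). From now on \(\DD_\lambda\) denotes the covariant derivative at fixed \((x,v)\). In the frame \(e_I=(n,\ell,e_i)\), write the connection form as \(\varpi+\rho\,d\lambda\), so that \(\nabla e_J=\varpi^I{}_Je_I\) and \(\DD_\lambda e_J=\rho^I{}_Je_I\). The contraction of the curvature with \(\partial_\lambda\) is \(\delta\varpi-d_\varpi\rho\), where \(d_\varpi\) is the covariant exterior derivative at fixed \(\lambda\). Also \(d_\varpi E^*\eps_{IJ}=0\), because \(\nabla\) is torsion-free. Contracting the pulled-back identity with \(\partial_\lambda\) thus gives
\be\label{eq:frame}
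16\pi E^*(\df\theta+i_\zeta\df L)=\delta\varpi^{IJ}\wedge E^*\eps_{IJ}-d\big(\rho^{IJ}E^*\eps_{IJ}\big)
-2E^*\big[(G^a{}_b+\Lambda\delta^a_b)\zeta^b\eps_a\big].
\ee
The last term vanishes by the Einstein equation.

Since \(dE\) has no \(n\)-component, \(E^*\eps_{IJ}\) vanishes unless one of the indices is \(n\). Put \(J^i=J^i{}_Adx^A\), and let \(\eta_i\) be \((-1)^{i-1}\) times the product \(J^1\wedge\dots\wedge J^d\) with \(J^i\) omitted. From Eq.~\eqref{eq:jacobi},
\be
E^*\eps_{n\ell}=\mu\,d^dx ,\qquad E^*\eps_{ni}=-(dv+b_Adx^A)\wedge\eta_i ,\qquad
\varpi^{ni}=\dot J^i ,\qquad \rho^{nJ}=(\DD_\lambda\ell)^J .
\ee
It follows that \(\rho^{IJ}E^*\eps_{IJ}=2\chi[\DD_\lambda\ell]\). The frame is parallel along the generators, so \(\delta\varpi\) has no \(dv\)-component, and the first term on the right of Eq.~\eqref{eq:frame} is
\be
2\,dv\wedge\delta\dot J^i\wedge\eta_i=2\,{\det}'(J)[\delta\dot J]\;dv\wedge d^dx .
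\ee
Finally, \(\delta\dot\mu={\det}'(J)[\delta\dot J]+{\det}''(J)[\dot J,\delta J]\). Together with Eq.~\eqref{eq:poly}, this yields
\be\label{eq:local}
16\pi E^*(\df\theta+i_\zeta\df L)=\big(P^{AB}\delta q_{AB}+2\,\delta\dot\mu\big)\,dv\wedge d^dx-2\,d\chi[\DD_\lambda\ell].
\ee
This is an identity between smooth forms on a neighborhood of \(\Nt\), and none of its terms depends on the local choice of \(e_i\).

\subsection{Contribution of the endpoints}

We now integrate Eq.~\eqref{eq:local} over \(\Nt\), starting with the left-hand side. Write \(N^+\) as a graph \(t=\tau\) over \(\Sigma\), as in Appendix~\ref{app:lip}. By (P1) the endpoints project to a set of measure zero in \(\Sigma\). At all other interior points \(\tau\) is smooth in \(\lambda\), by the continuity of \(V\) and the inverse function theorem, and there \(\zeta-\delta\tau\,\partial_t\) is tangent to \(N^+\). By (P2) and dominated convergence we may differentiate the integral over \(\mc D^+\). Stokes' theorem on this Lipschitz region then gives
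\be\label{eq:bulk}
\delta\int_{\mc D^+}\df L=\int_{\mc D^+}d\df\theta+\int_{N^+}i_\zeta\df L
=\int_{\Nt}E^*(\df\theta+i_\zeta\df L)-\int_\Sigma\df\theta .
\ee
The right-hand side is continuous in \(\lambda\) because \(V\) is. Thus \(S^+\) is continuously differentiable.

On the right-hand side of Eq.~\eqref{eq:local}, the term \(\delta\dot\mu\) integrates to \(\int_B(\delta\mu)_*-\delta\Area(B)\). Since \(V\) is Lipschitz, Stokes' theorem also applies on \(\Nt\), and \(\int_{\Nt}d\chi=\int_\Gamma\chi-\int_B\chi\), where \(\Gamma\) is the graph of \(V\).

To evaluate these integrals, note that \(\chi[Y]\) is unchanged if a vector orthogonal to \(\ell\) is added to \(n\), because all the other arguments of \(\eps\) already lie in the hyperplane \(\ell^\perp\). So on a cross-section whose image is spacelike, with null normals \(\ell\) and \(\hat n\) and \(\ell\cdot\hat n=-1\), we may replace \(n\) by \(\hat n\). This gives
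\be\label{eq:chi}
\chi[Y]=-(\hat n\cdot Y)\,\mu\,d^dx .
\ee
On \(B\) we have \(n\cdot\DD_\lambda\ell=\frac12\delta g(n,\ell)=0\), so \(B\) does not contribute. On \(\Gamma\) the form \(\chi[Y]\) equals \(\eps(n,Y,\partial_1y,\ldots,\partial_dy)\,d^dx\). For smooth \(Y\) this is bounded by (P1), and it vanishes almost everywhere outside \(B_c\) by (P4). Therefore
\be
\int_\Gamma\chi[\DD_\lambda\ell]=\int_{B_c}\mu_*s ,\qquad s=-\hat n\cdot\DD_\lambda\ell=\frac{\ell'\cdot\DD_\lambda\ell}{\ell'\cdot\ell},
\ee
and \(\mu_*s\) is bounded. Taking \(Y=\nabla_A\ell\) shows in the same way that \(\mu_*\hat\omega_A\) is bounded. This holds even though \(\hat n\) can diverge where a crease ends on a caustic.

It remains to express \(s\) through the crease data. Fix \(x\in B_c\) and follow its endpoint as \(\lambda\) varies, which is allowed by (P3). The motion along the generators drops out since \(\nabla_\ell\ell=0\). The covariant derivatives of \(\ell\) and \(\ell'\) along this curve are thus \(\DD_\lambda\ell\) and \(\DD_\lambda\ell'+\delta\varphi^A\nabla_A\ell'\). As \(\DD\) is a metric connection, we obtain the first of the relations
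\be\label{eq:da}
\delta a=s+s\circ\varphi+(\hat\omega_A\circ\varphi)\,\delta\varphi^A ,\qquad
da=\hat\omega+\varphi^*\hat\omega .
\ee
The second follows in the same way by varying \(x\). Since \(\varphi\) preserves the measure \(\mu_*\,d^dx\),
\be
2\int_\Gamma\chi[\DD_\lambda\ell]=\int_{B_c}\mu_*(s+s\circ\varphi)
=\int_{B_c}\mu_*\Big[\delta a-(\hat\omega_A\circ\varphi)\,\delta\varphi^A\Big],
\ee
and these integrals converge absolutely. Collecting terms,
\be
\int_{\Nt}E^*(\df\theta+i_\zeta\df L)=\Theta^+(\delta g)-\frac{\delta\Area(B)}{8\pi}.
\ee
With Eq.~\eqref{eq:bulk} this proves Eq.~\eqref{eq:main} for \(N^+\). Reversing the time orientation reverses the orientation of \(\Sigma\), which gives the statement for \(N^-\).

\begin{remark}[Double cones]\label{rem:cone}
If \(N^+\) is a light cone then \(J_*=0\). For \(d\geq2\) the quantities \(\mu_*\), \(\dot\mu_*\) and \((\delta\mu)_*\) then vanish, and \(\Theta^+\) reduces to the integrated WZ potential of \cite{CP}. Even in this case Eq.~\eqref{eq:main} goes further, since the perturbation is allowed to destroy the vertex. For \(d=1\) the situation is reversed: \(P^{AB}\) vanishes identically, and the whole potential resides at the endpoints.
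\end{remark}

\begin{remark}[Scalar matter]
Equation~\eqref{eq:main} also holds with a minimally coupled scalar field \(\phi\) with any smooth potential, provided \(\df L\) and \(\df\theta\) include the matter terms and \(\int_{\Nt}\mu\,\dot\phi\,\delta(E^*\phi)\) is added to Eq.~\eqref{eq:Theta}. Indeed, the matter part of \(E^*(\df\theta+i_\zeta\df L)\) is \(\mu\,\dot\phi\,\delta(E^*\phi)\,dv\wedge d^dx+E^*(T^a{}_b\zeta^b\eps_a)\), and the stress tensor cancels the last term of Eq.~\eqref{eq:frame}. The appendices use no field equations.
\end{remark}

\section{Conservation laws at general causal diamonds}
\label{sec:cons}

Comparing the two cases of Eq.~\eqref{eq:main} gives a balance law between the future and past boundaries which holds for \emph{every} perturbation:
\be\label{eq:balance}
\Theta^+(\delta g)-\Theta^-(\delta g)=\frac1{4\pi}\,\delta\Big[\Area(B)+\frac\Lambda d\,{\rm Vol}(\mc D)\Big].
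\ee
This is an analogue, for singular null boundaries, of the Schl\"afli formula for Einstein manifolds with smooth boundary \cite{RS}. Following \cite{WZ}, we define the flux of a symmetry by \(\mc F_\xi[N^\pm]=\Theta^\pm(\lie_\xi g)\). We write \(\Omega^\pm\) for the exterior derivative of \(\Theta^\pm\) on phase space. We will show the following.

\medskip
\noindent{\it The future and past boundaries have the same presymplectic form, \(\Omega^+=\Omega^-=\int_\Sigma\df\omega\). For every metric in \(\PS\), every symmetry in \(\mathfrak g_{\rm CD}\) and every perturbation,
\be\label{eq:cons}
\mc F_\xi[N^+]=\mc F_\xi[N^-]=\mc Q_\xi[B] ,\qquad
\delta\mc F_\xi[N^\pm]=\Omega^\pm(\delta g,\lie_\xi g).
\ee
The flux is the sum \(\mc F_\xi=\mc F^{\rm WZ}_\xi+\mc F^{\rm end}_\xi\), where on \(N^+\)
\be\label{eq:flux}
\begin{aligned}
\mc F^{\rm WZ}_\xi&=\frac1{8\pi}\int_{\Nt}P^{AB}\big(\tfrac12\lie_Xq_{AB}-v\beta K_{AB}\big),\\
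\mc F^{\rm end}_\xi&=\frac1{8\pi}\int_{B_c}\mu_*\big(\beta-\hat\omega_AX^A\big)-\frac1{8\pi}\int_B\dot\mu_*\big(\beta V+X^A\partial_AV\big),
\end{aligned}
\ee
and all three integrands are bounded. On \(N^-\) the flux is given by the same expressions, built from the past-directed generators, with \(X^A\) replaced by \(-X^A\).}
\medskip

For \(d=2\), \(\mc F^{\rm WZ}_\xi\) is the flux used in \cite{CP}. By Remark~\ref{rem:cone}, Eq.~\eqref{eq:cons} therefore contains their conservation laws as a special case.

Let \(\psi_\lambda\) be the flow of \(\xi^a\), and consider \(g_\lambda=\psi_\lambda^*g\), which lies in \(\PS\) for small \(\lambda\). By Eq.~\eqref{eq:symm}, \(\psi_\lambda\) carries \(\ell\) at \(x\in B\) to \(e^{-\gamma_\lambda(x)}\ell\) at \(\psi_\lambda x\), with \(\gamma_\lambda=\lambda\beta+O(\lambda^2)\). Consequently
\be\label{eq:action}
\begin{aligned}
E_\lambda(x,v)&=\psi_\lambda^{-1}E(\psi_\lambda x,e^{-\gamma_\lambda}v) ,&\qquad V_\lambda&=e^{\gamma_\lambda}\,V\circ\psi_\lambda ,\\
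\varphi_\lambda&=\psi_\lambda^{-1}\circ\varphi\circ\psi_\lambda ,& a_\lambda&=a\circ\psi_\lambda-\gamma_\lambda-\gamma_\lambda\circ\varphi_\lambda .
\end{aligned}
\ee
The future half of the diamond of \(g_\lambda\) is thus isometric to the region of \((M,g)\) between \(\psi_\lambda\Sigma\) and \(N^+\), and similarly for the past half. The area of \(B\) does not change, so \(\delta S^\pm=\mp\int_\Sigma i_\xi\df L\). Equations~\eqref{eq:main}, \eqref{eq:IW} and \eqref{eq:charge} now give the conservation laws,
\be
\mc F_\xi[N^\pm]=\int_\Sigma\big[\df\theta(\lie_\xi g)-i_\xi\df L\big]=\mc Q_\xi[B].
\ee

To obtain the explicit fluxes we differentiate Eq.~\eqref{eq:action}. First, \(\delta q_{AB}=\lie_Xq_{AB}-2v\beta K_{AB}\), which gives \(\mc F^{\rm WZ}_\xi\). Its integrand is bounded by Eq.~\eqref{eq:poly}. Second, \(\delta\mu=\partial_A(\mu X^A)-v\beta\dot\mu\), so that almost everywhere
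\be
(\delta\mu)_*=\partial_A(\mu_*X^A)-\dot\mu_*\big(\beta V+X^A\partial_AV\big).
\ee
The divergence integrates to zero since \(\mu_*\) is Lipschitz. Third, \(\delta a=X^A\partial_Aa-\beta-\beta\circ\varphi\) and \(\delta\varphi=d\varphi(X)-X\circ\varphi\). The second relation in Eq.~\eqref{eq:da} then gives
\be
\delta a-(\hat\omega_A\circ\varphi)\,\delta\varphi^A=-\big(\beta-\hat\omega_AX^A\big)-\big(\beta-\hat\omega_AX^A\big)\circ\varphi .
\ee
Since \(\mu_*\hat\omega_A\) is bounded, the two terms are separately integrable against \(\mu_*\), and their integrals are equal. This proves Eq.~\eqref{eq:flux}. On \(N^-\) the boost parameter is \(-\beta\), by Eq.~\eqref{eq:symm}, and \(\Theta^-\) has an overall minus sign. The net effect is \(X^A\mapsto-X^A\).

Finally, restrict to any smooth finite-dimensional family in \(\PS\). By Eq.~\eqref{eq:main}, \(\Theta^\pm\) differs from the smooth \(1\)-form \(\int_\Sigma\df\theta\) by the differential of a \(C^1\) function. Its exterior derivative is therefore the smooth \(2\)-form \(\int_\Sigma\df\omega\). For \(\Lambda=0\) the form \(\Theta^\pm\) is itself smooth, and for \(\Lambda\neq0\) the derivative is understood in the sense of distributions. Since \(\xi^a\) is tangent to \(B\), the form \(i_\xi\df\theta\) pulls back to zero there, and Eq.~\eqref{eq:IW} gives
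\be
\Omega^\pm(\delta g,\lie_\xi g)=\delta\mc Q_\xi[B]=\delta\mc F_\xi[N^\pm].
\ee
This completes the derivation of Eq.~\eqref{eq:cons}.

\begin{remark}[Poisson brackets]
Covariance of the Noether charge implies that the variation of \(\mc Q_{\xi_2}[B]\) along \(\lie_{\xi_1}g\) is \(-\mc Q_{[\xi_1,\xi_2]}[B]\). With the convention of \cite{CP} we thus have \(\{\mc F_{\xi_1},\mc F_{\xi_2}\}=-\Omega^\pm(\lie_{\xi_1}g,\lie_{\xi_2}g)=\mc F_{[\xi_1,\xi_2]}\). Caustics produce no extension of the algebra.
\end{remark}

\section{Central charges and area of the creases}
\label{sec:central}

The constant boost \((\beta,X^A)=(1,0)\) is central in \(\mathfrak g_{\rm CD}\), and its charge is \(\Area(B)/8\pi\). The Raychaudhuri equation reads \(\ddot\mu=-P^{AB}K_{AB}\). On either null boundary, Eqs.~\eqref{eq:areaC}, \eqref{eq:cons} and \eqref{eq:flux} therefore give
\be\label{eq:central}
\frac{\Area(B)}{8\pi}=\mc F^{\rm WZ}_1[N^\pm]+\frac{\Area(C^\pm)}{4\pi}-\frac1{8\pi}\int_BV\dot\mu_* ,\qquad
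\mc F^{\rm WZ}_1=\frac1{8\pi}\int_{\Nt}v\,\ddot\mu .
\ee
As a check on the signs, this also follows by integrating \(v\ddot\mu\) by parts along each generator. The endpoint flux is the final value of \(\int(\mu-v\dot\mu)/8\pi\), which is proportional to the dynamical entropy of \cite{HWZ,CDM}. We now show that it cannot be omitted. For the rest of this section \(d=2\).

\subsection{Rigidity of light cones}

\noindent{\it Suppose that \(B\) is connected and that \(N^+\) is converging, that is, \(\theta\leq0\) on \(B\). Then
\be\label{eq:bound}
8\pi\,\mc F^{\rm WZ}_1[N^+]\leq\Area(B)-2\Area(C^+).
\ee
Moreover, \(8\pi\,\mc F^{\rm WZ}_1[N^+]=\Area(B)\) if and only if all the generators end at a single point. In that case \(B\) is a sphere and \(N^+\) is the past light cone of that point, cut off at \(B\).}
\medskip

By the Raychaudhuri equation \(\theta\) is nonincreasing, so \(\dot\mu_*\leq0\), and Eq.~\eqref{eq:bound} follows from Eq.~\eqref{eq:central}. Since \(\mu_*\) and \(\dot\mu_*\) are continuous, \(8\pi\mc F^{\rm WZ}_1=\Area(B)\) holds exactly when both vanish on all of \(B\). This is the case if \(y\) is constant, for then \(J_*=0\).

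Conversely, suppose that \(\mu_*=\dot\mu_*=0\). The matrices \(J\) and \(\dot J\) have no common kernel, because \(J\) solves a linear second-order equation and is invertible at \(v=0\). Suppose \(J_*\) had rank one, with kernel spanned by \(X\). Then \(\dot J_*X\) would be nonzero and, by the symmetry of \(J^T\dot J\), orthogonal to the image of \(J_*\). This would give \(\dot\mu_*\neq0\). Hence \(J_*=0\) and \(\dot J_*\) is invertible everywhere.

The implicit function theorem, applied to \({\rm tr}(\dot J^{-1}J)=0\), now shows that \(V\) is smooth. By Eq.~\eqref{eq:jacobi}, \(\partial_Ay=\alpha_A\ell\) for some \(1\)-form \(\alpha\). The \(e_i\)-components of \(\nabla_A\partial_By=\nabla_B\partial_Ay\) are \(\alpha\wedge\dot J_*^i=0\) for \(i=1,2\). So \(\alpha=0\), and \(y\) is constant. The map taking \(x\) to the direction of \(\ell\) at this point is injective, and it is a local diffeomorphism since \(\dot J_*\) is invertible. It therefore identifies the compact surface \(B\) with the whole sphere of null directions, as claimed.

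\subsection{Failure of conservation without the endpoint terms}

In Minkowski spacetime, let \(B\) be the cut of the past light cone of the origin given by
\be
-t=r=1+\epsilon f ,\qquad f=\cos^2\vartheta ,
\ee
where \(\vartheta\) is the polar angle. For small \(\epsilon\) this bounds a spacelike ball. Here \(N^+\) is the light cone, so \(8\pi\mc F^{\rm WZ}_1[N^+]=\Area(B)\).

On \(N^-\) we have \(\mu=\mu_0(1-\kappa_1v)(1-\kappa_2v)\), where \(0<\kappa_1\leq\kappa_2\) are the eigenvalues of \(-K^A{}_B\) at \(B\). A generator ends no later than its first focal point, so \(V\leq1/\kappa_2\), and
\be
8\pi\,\mc F^{\rm WZ}_1[N^-]=\int_B\mu_0\,\kappa_1\kappa_2V^2\leq\int_B\mu_0\,\frac{\kappa_1}{\kappa_2}.
\ee
The ratio \(\kappa_1/\kappa_2\) does not depend on the scaling of the normal. Let \(\hat x\) be the unit radial vector and \(D_A\) the derivative on the unit sphere. The past-directed inward null normal is proportional to \((-1,\,-\hat x+2\epsilon Df)+O(\epsilon^2)\), and for this normal
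\be
-K^A{}_B=(1-\epsilon f)\,\delta^A_B-2\epsilon\,D^AD_Bf+O(\epsilon^2).
\ee
The eigenvalues of \(D^AD_Bf\) differ by \(2\sin^2\vartheta\), so \(1-\kappa_1/\kappa_2=4|\epsilon|\sin^2\vartheta+O(\epsilon^2)\). Integrating over the sphere,
\be
\mc F^{\rm WZ}_1[N^+]-\mc F^{\rm WZ}_1[N^-]\geq\tfrac43|\epsilon|-O(\epsilon^2).
\ee
Thus the WZ flux alone is not conserved, and the failure is of first order in the deformation. The left-hand side vanishes at \(\epsilon=0\) and its first term is smooth in \(\epsilon\). Hence \(\mc F^{\rm WZ}_1[N^-]\) is not even differentiable at the round diamond, and it cannot be a Hamiltonian on \(\PS\). The endpoint flux removes both defects.

\section{Discussion}
\label{sec:disc}

We have written the presymplectic potential of an arbitrary compact diamond with a smooth edge on each of its null boundaries. Besides the WZ potential, it contains the variation of the area density at the endpoints, and a crease term involving the boost angle and the pairing of the generators. With these terms included, the fluxes of \({\rm diff}(B)\ltimes C^\infty(B)\) are finite, conserved and Hamiltonian, whatever the caustics may be.

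The derivation on \(N^-\) uses only the compactness of \(\mc D^-\), so it also applies to event horizons. Suppose that a black hole region meets a Cauchy surface in a compact connected region \(\Sigma\) with smooth boundary \(B\), and that \(\mc D^-\) is compact. The event horizon to the past of \(B\) is then \(N^-\). In vacuum, Eqs.~\eqref{eq:cons} and \eqref{eq:flux} express the area and the angular momentum charges of \(B\) as fluxes through the entire history of the horizon, including its formation and any mergers.

Our argument requires a smooth edge. It does not cover double cones so large that the edge meets the cut locus of a vertex. We have also not characterized which boundary data arise from solutions. The crease data are constrained by the requirement that paired generators really meet, and these constraints would have to be understood before Eq.~\eqref{eq:Theta} could be used for quantization.

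\appendix

\section{Regularity of the endpoints}
\label{app:lip}

Here we prove (P1), (P2) and (P3). The Lipschitz property of the distance to the cut locus is due to Itoh and Tanaka \cite{IT} in Riemannian geometry, and to Li and Nirenberg \cite{LN} in Finsler geometry. For the cut time of a point in a spacetime see \cite{Metsch}. We need it for the null normals of a surface, and we give a direct proof by one-sided bounds, in the spirit of \cite{CR}. For a fixed metric, the smoothness of the crease was shown in \cite{GR}.

Fix a member of the family and write \(M=\mathbb R_t\times\mc S\), with \(\mc S=\{t=0\}\) and \(\partial_t\) timelike \cite{BS}. Let \(\pi\) be the projection to \(\mc S\). The condition \(E_\lambda(x,v)\in I^+(B)\) is open in \((x,v,\lambda)\), so \(V\) is upper semicontinuous. For \(\lambda\) in a small closed ball, the set \(\mc N=\{(x,v,\lambda):0\leq v\leq V\}\) is therefore compact, and \(\partial_t\) remains timelike on \(\mc D^+\). Each \(N^+\) is then a graph \(t=\tau\) over \(\Sigma\). The function \(\tau\) is continuous jointly in position and \(\lambda\), since its graph is compact. By achronality, no point in the causal future of \(B\) lies below the graph. In what follows \(c\) and \(C\) denote positive constants that are uniform on \(\mc N\).

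\emph{Continuity.} Suppose that \(p=E(x,v)\in N^+\setminus B\) is not focal and lies on only one generator. The map \((x,v,\lambda)\mapsto(\pi E_\lambda(x,v),\lambda)\) is then a local diffeomorphism. Every point near \((\pi p,\lambda)\) has a preimage in \(\mc N\). By compactness this preimage is close to \((x,v,\lambda)\), so it is the one given by the local inverse. Thus \(\mc N\) contains a neighborhood of \((x,v,\lambda)\). Applied to \(v<V(x)\), this shows that \(V\) is lower semicontinuous, and hence continuous. It also shows that every endpoint is focal or lies on a second generator.

\emph{Smoothness at the crease.} Let \(x\in B_c\). Near \(y(x)\), the two families of generators sweep out the graphs of functions \(\tau_1\) and \(\tau_2\), which are smooth in position and \(\lambda\). These graphs are transverse, since \(\ell\cdot\ell'\neq0\). By compactness no other generators of \(N^+\) come near \(y(x)\) for nearby \(\lambda\), so \(\tau=\min(\tau_1,\tau_2)\). The endpoints near \(y(x)\) are thus exactly the points with \(\tau_1=\tau_2\), and (P3) follows from the implicit function theorem.

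For the Lipschitz bounds we use an elementary fact. If a continuous function \(u\) on a convex set satisfies
\be\label{eq:dini}
\limsup_{\tilde x\to x}\frac{u(\tilde x)-u(x)}{|\tilde x-x|}\leq C
\ee
at every point \(x\), then it is Lipschitz with constant \(C\).

\emph{The height function.} Let \(p=E(x',v')\) be any point of \(N^+\setminus B\), with tangent \(\ell'\) and displacement \(\zeta'\). For small \(\epsilon>0\), the future light cone of \(E_\lambda(x',v'-\epsilon)\) is a smooth null hypersurface near \(p\). It depends smoothly on \(\lambda\), contains \(E_\lambda(x',v')\), and has normal \(\ell'\) at \(p\). It lies in the causal future of \(B\), so its height bounds \(\tau\) from above, with equality at \(p\). The \(\lambda\)-derivative of this height at \(p\) is \((\ell'\cdot\zeta')/(\ell'\cdot\partial_t)\), which is uniformly bounded. So \(\tau\) satisfies Eq.~\eqref{eq:dini} as a function of \(\lambda\), which proves (P2).

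We now fix \(\lambda\) and verify Eq.~\eqref{eq:dini} for \(V\), treating the two kinds of endpoint in turn.

\emph{Endpoints on a second generator.} Let \(z=(x,V(x))\) and \(z'=(x',v')\) be distinct points of \(\Nt\) with \(E(z)=E(z')\). The generator \(x\) crosses the light cone just constructed transversally, and enters its interior, which lies in \(I^+(B)\). Nearby generators cross it at a parameter \(U(\tilde x)\), which is smooth and satisfies
\be
V\leq U ,\qquad V(x)=U(x) ,\qquad \partial_AU(x)=-\frac{\ell'\cdot\partial_AE(z)}{\ell'\cdot\ell}.
\ee
We must bound this ratio. A point of a generator and its null direction determine \((x,v)\) smoothly, by following the geodesic back to \(\mc S\). So the angle between \(\ell\) and \(\ell'\), in an auxiliary Riemannian metric, is at least \(c\,{\rm dist}(z,z')\). Hence \(|\ell\cdot\ell'|\geq c\,{\rm dist}(z,z')^2\).

This suffices unless \(z'\) is close to \(z\). In that case work in coordinates and put \(w=z'-z\). From \(E(z')=E(z)\) we get \(w^\alpha\partial_\alpha E^a(z)=O(|w|^2)\), where \(\alpha\) runs over \((x^A,v)\). Differentiating \(\ell_a\partial_\alpha E^a=0\) shows that \(\partial_\alpha\ell_a\,\partial_AE^a=\partial_A\ell_a\,\partial_\alpha E^a\). Therefore
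\be
\ell_a(z')\,\partial_AE^a(z)=w^\alpha\partial_\alpha\ell_a\,\partial_AE^a+O(|w|^2)
=\partial_A\ell_a\,w^\alpha\partial_\alpha E^a+O(|w|^2)=O(|w|^2).
\ee
Thus \(|\partial_AU(x)|\leq C\), and Eq.~\eqref{eq:dini} holds at \(x\).

\emph{Focal endpoints.} For \(v<V\) the symmetric matrix \(W=\dot JJ^{-1}\) obeys \(\dot W=-W^2-\mc R\), where the tidal matrix \(\mc R\) is bounded. Hence the eigenvalues of \(W\) are bounded above by \(C\). Since \(J\) and \(\dot J\) have no common kernel, compactness gives \(|JX|+|\dot JX|\geq c\) for all unit vectors \(X\).

Suppose that \(JX=0\) at \((x,v_0)\), where \(v_0=V(x)\) and \(|X|=1\). Let \(\tilde x\) be at a small distance \(r\) from \(x\), with \(V(\tilde x)>v_0\). At \((\tilde x,v_0)\) we have \(|JX|\leq Cr\) and \(|\dot JX|\geq c/2\), so \(\|W\|\geq c'/r\) with \(c'\) uniform. Because of the upper bound, \(W\) has a unit eigenvector \(u\) with eigenvalue at most \(-c'/r\). Keeping \(u\) fixed, the function \(k=u^TWu\) satisfies \(\dot k\leq-k^2+C\leq-k^2/2\) for \(v\geq v_0\), if \(r\) is small. It therefore cannot remain finite over a parameter interval of length \(2r/c'\). So \(V(\tilde x)\leq V(x)+2r/c'\), which is Eq.~\eqref{eq:dini}. This completes the proof of (P1).

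\section{Structure of the endpoint set as a vanishing cycle}
\label{app:pair}

Here we prove (P4) for a fixed metric. By (P1) the map \(y:B\to M\) is Lipschitz. Let \(\df\alpha\) be any smooth \(d\)-form on \(M\). The map \(E\) is an orientation-preserving diffeomorphism from the interior of \(\Nt\) onto a subset of \(N^+\) of full measure. Stokes' theorem on \(\Nt\), on \(\mc D^+\) and on \(\Sigma\) gives
\be
\int_By^*\df\alpha-\int_B\df\alpha=\int_{\Nt}E^*d\df\alpha=\int_{N^+}d\df\alpha=\int_\Sigma d\df\alpha=-\int_B\df\alpha .
\ee
Hence \(\int_By^*\df\alpha=0\) for every \(\df\alpha\).

Let \(\mc H^d\) be the \(d\)-dimensional Hausdorff measure of an auxiliary Riemannian metric. We use the area formula for Lipschitz maps in the following form (Secs.~3.2 and 4.1 of \cite{Federer}).
\begin{enumerate}[label=(\roman*),noitemsep]
\item For \(\mc H^d\)-almost every \(p\in y(B)\) the set \(y^{-1}(p)\) is finite. At each of its points \(dy\) exists, has rank \(d\), and has as its image the approximate tangent plane \(\Pi_p\) of \(y(B)\).
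\item Orient the planes \(\Pi_p\) measurably, and let \(m(p)\) count the preimages of \(p\) with signs given by orientation. Then \(\int_By^*\df\alpha=\int_{y(B)}m(p)\,\df\alpha(\Pi_p)\,d\mc H^d\).
\item The points where \(dy\) has rank \(d\), and which are mapped into a given \(\mc H^d\)-null set, have measure zero in \(B\).
\end{enumerate}

By (ii), \(m=0\) almost everywhere. So almost every \(p\in y(B)\) is the endpoint of at least two generators. Distinct generators have distinct directions at \(p\), since a null geodesic meets \(\mc S\) only once. Each of these directions is orthogonal to \(\Pi_p\), by (i) and \(\ell\cdot\partial_Ay=0\).

A plane of codimension two that is orthogonal to two distinct null directions is spacelike, and it has no other null normal direction. Hence exactly two generators end at \(p\). Along each of them \(q_{AB}=\partial_Ay\cdot\partial_By\) is positive definite, so \(p\) is not focal. Thus, for almost every \(p\in y(B)\), all the preimages of \(p\) lie in \(B_c\). By (iii), \(dy\) has rank less than \(d\) at almost every point outside \(B_c\), which is (P4).

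\end{document}
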